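\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ntn}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dlog}{dlog}

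\begin{document}

\title[Abstract extensions of semisimple groups]{Abstract extensions of semisimple groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of a conjecture of Prasad for simply connected semisimple groups over local fields of positive characteristic: every abstract extension of an open subgroup by a finite group is topological. Only type $C_n$ in characteristic two is excluded. Over more general complete fields, we show that all central extensions of exponent $p$ come locally from the differential symbol.
\end{abstract}
\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

A basic aim of the theory of profinite groups is to decide how much of the topology is determined by the group law. For a pro-$p$ group $U$, Mislin asked when the comparison map
\[
H^i_{\mathrm{cont}}(U,\Fp)\ra H^i(U,\Fp)
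\]
is an isomorphism \cite[Question 1]{FKRS}. In low degrees the two sides have the following meaning.
\[
\begin{tabular}{|l|l|l|}
\hline
 & continuous classes & abstract classes\\
\hline
$i=1$ & continuous characters $U\ra\Fp$ & all characters $U\ra \Fp$\\
\hline
$i=2$ & pro-$p$ extensions by $\Fp$ & all central extensions by $\Fp$\\
\hline
\end{tabular}
\]
For $i=1$ the map is an isomorphism when $U$ is finitely generated. This is a theorem of Serre, extended to profinite groups in \cite{NS}. For $i=2$ the question is unsettled; see also the survey \cite{Klo}.

Call an extension of abstract groups
\[
1\ra A\ra E\ra U\ra 1,
\]
with $A$ finite, \emph{topological} if $E$ has a group topology for which $E\ra U$ is a local homeomorphism. Non-abelian free pro-$p$ groups have extensions which are not topological \cite{IM}. In contrast, G.~Prasad conjectured that every central extension of a $p$-adic analytic group by $\Fp$ is topological \cite{Su1}, \cite{FKRS}. Sury proved this for soluble groups and Chevalley groups \cite{Su1}; further cases, due to Barnea, Jaikin-Zapirain and Klopsch, are reported in \cite{Klo}.

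Our subject is the same problem for analytic groups in characteristic $p$. Here some restriction on the group is necessary.

\begin{exam}
Let $U$ be the additive group $\Fp[[t]]$. Choose an $\Fp$-bilinear form $B$ on $U$ with $B(t^{2n},t^{2n+1})\neq B(t^{2n+1},t^{2n})$ for all $n$. The central extension with cocycle $B$ is non-abelian over every open subgroup, so it is not topological.
\end{exam}

We therefore consider semisimple groups $G$ over a local field $F$. For the full group $G(F)$, abstract and topological central extensions were compared by Moore and Matsumoto when $G$ is split \cite{Moo}, \cite{Mat}, and by Deodhar when $G$ is quasi-split \cite{Deo}. Sury reduced isotropic groups of higher rank to groups of smaller rank \cite{Su2}. These arguments rest on generation by root subgroups or on the Tits building. They do not apply to a general compact open subgroup, or to an anisotropic group $\SL_1(D)$.

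\begin{ntn}\label{n:main}
Throughout, $F$ is a field of characteristic $p>0$, complete for a nontrivial absolute value, with $[F:F^p]=p^r<\infty$. The group $G$ is semisimple and simply connected over $F$, and $U$ is an open subgroup of $G(F)$. If $p=2$, we assume that $G$ has no factor of type $C_n$ with $n\geq 1$. (This includes $A_1$ and $B_2$.)
\end{ntn}

\begin{thm}\label{t:local}
Suppose that $r\leq 1$; for instance, let $F$ be a local field. Then every extension of $U$ by a finite group is topological, for a unique topology. In particular, if $U$ is compact, then
\[
H^2_{\mathrm{cont}}(U,A)\ra H^2(U,A)
\]
is an isomorphism for every finite $U$-module $A$.
\end{thm}

\begin{cor}\label{c:local}
Let $F$ be a local field.
\begin{enumerate}
\item[(i)] If $G$ is absolutely almost simple and isotropic, then abstract central extensions of $G(F)$ by a finite abelian group $A$ are classified by $\Hom(\mu(F),A)$. Those by finite $p$-groups split.
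\item[(ii)] Let $p$ be odd, and let $H$ be an absolutely simple adjoint $F$-group. Let $\Lambda\subset H(F)$ be compact, Zariski dense and topologically finitely generated. Then every extension of $\Lambda$ by a finite group is topological.
\end{enumerate}
\end{cor}

The condition $r\leq1$ is explained by a more general result. Let $G$ be absolutely almost simple, and let $L/F$ be a finite separable extension which splits $G$. The Steinberg group gives a central extension of $G(L)$ by $K_2(L)$; compare \cite{BD}. Restrict it to $U$ and push it out along
\[
K_2(L)\ra\Omega^2_L,\qquad \{u,v\}\mapsto \dlog u\wedge\dlog v .
\]
We call the result the \emph{differential extension}
\begin{equation}\label{e:diff}
1\ra\Omega^2_L\ra E_\Omega\ra U\ra 1 .
\end{equation}
Near the identity, it accounts for all central extensions of prime exponent.

\begin{thm}\label{t:universal}
Let $G$ be absolutely almost simple, and let $\ell$ be a prime. There is an open subgroup $U_0\subset U$ with the following property. Let $E$ be a central extension of $U$ by an abelian group $A$ with $\ell A=0$.
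\begin{enumerate}
\item[(i)] If $\ell\neq p$, then $E$ splits over $U_0$.
\item[(ii)] If $\ell=p$, then $E$ is isomorphic over $U_0$ to the pushout of $E_\Omega$ along a homomorphism $\Omega^2_L\ra A$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:sharp}
Let $G$ be absolutely almost simple. All extensions of $U$ by finite groups are topological if and only if $[F:F^p]\leq p$.
\end{cor}

\begin{rem}
For $U=\SL_n(F)$ with $n\geq3$, part (ii) of Theorem \ref{t:universal} follows from the injectivity of $K_2(F)/p\ra\Omega^2_F$, due to Kato and Bloch--Gabber \cite{BK}. We do not use that result. We do not know whether our theorems hold for type $C_n$ in characteristic two, where Lemma \ref{l:span}(ii) fails.
\end{rem}

\begin{rem}
A product of commutators has a canonical lift to every central extension. This is used in \cite[\S3.1]{Kam} to bound, all at once, the restrictions of central covers of an algebraic group to its commutator subgroup. Our extensions are abstract, so the lift has no regularity to begin with. We show that it is invariant under the twist deformations of Goldman \cite{Gol}, provided that one twists by $\ell$-th powers. For $\ell=p$ these powers are nowhere dense, and the power map has zero derivative. The main point is that they still provide enough deformations once $G(F)$ is regarded as a manifold over $F^p$. The only missing directions are those detected by \eqref{e:diff}.
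\end{rem}

\subsection{Organization of the text}
In \S\ref{s:products} we restrict scalars to $F^p$ and study products of commutators in the differential extension. In \S\ref{s:adjoint} we describe the relevant extensions of the adjoint module by differential forms. We apply this in \S\ref{s:twist} to find the directions spanned by twists. The results stated above are proved in \S\ref{s:proofs}. The facts we need about Steinberg groups and surface groups are collected in Appendices \ref{a:steinberg} and \ref{a:surface}.

\section{Products of commutators}\label{s:products}

\subsection{Restriction of scalars}

\begin{ntn}
Until the end of \S\ref{ss:universal}, the group $G$ is absolutely almost simple, with root system $\Phi$ and Lie algebra $\fg$, and $\ell$ is a fixed prime. An \emph{$\ell$-extension} is a central extension of $U$ whose kernel is killed by $\ell$. Set
\[
(K,\Omega)=(F^p,\Omega^2_L)\ \text{ if }\ell=p,\qquad (K,\Omega)=(F,0)\ \text{ if }\ell\neq p .
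\]
In the second case $E_\Omega$ means $U$. Thus $E_\Omega$ is always an $\ell$-extension with kernel $\Omega$. Manifolds and analytic maps are taken over the complete field $K$. We write $[a,b]=aba^{-1}b^{-1}$.
\end{ntn}

Let $k$ be an algebraic closure of $K$, and put $R=F\otimes_Kk$. Then $R=k$ if $\ell\neq p$, and
\[
R\cong k[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1^p,\dots,\epsilon_r^p)
\]
if $\ell=p$. Since $R$ is strictly henselian, there is an $F$-algebra map $L\ra R$. We fix one. We identify $G_L$, and hence $G_R$, with the Chevalley group of type $\Phi$. Let $T$ be its split torus, $x_\alpha$ its root homomorphisms, and $X_\alpha,H_\alpha$ the usual elements of its Lie algebra.

The Weil restriction $\bG=\Res_{F/K}G$ is a smooth connected affine $K$-group \cite[\S A.5]{CGP}. We have $\bG(K)=G(F)$ and $\bG(k)=G(R)$. A nonempty open set of $K$-points of a smooth connected variety is Zariski dense; in particular $U$ is dense in $\bG$. Put
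\[
M=\Lie(\bG_k)=\fg\otimes_FR,\qquad \ft=\sum_\alpha kH_\alpha\subset M .
\]
Thus $\ft$ is the Lie algebra of the maximal torus $T(k)$ of $\bG_k$. It is smaller than $\ft\otimes_k R$ unless $R=k$.

Call $\gamma\in G(R)$ \emph{regular} if its image in $G(k)$ is regular semisimple. As $G$ is simply connected, the centralizer of such an element is a maximal torus of $G_R$. The map $(h,t)\mapsto hth^{-1}$, with $h\in G(R)$ and $t\in T(R)$ regular, is a smooth surjection of $k$-varieties onto the regular locus. For $\gamma=hth^{-1}$ put
\[
\ft_\gamma=\Ad(h)\ft .
\]
This is the Lie algebra of the unique maximal torus in the centralizer of $\gamma$ in $\bG_k$. By descent, the spaces $\ft_\gamma$ form a subbundle of the trivial bundle $M$ over the regular locus.

\begin{lemma}\label{l:span}
\begin{enumerate}
\item[(i)] The root spaces $RX_\alpha$ generate the $G(R)$-module $M$. In particular, the coinvariants of $M$ vanish.
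\item[(ii)] The spaces $\ft_\gamma$ span $M$ over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo root spaces, $\Ad(x_\alpha(1))(bX_{-\alpha})$ equals $\pm bH_\alpha$. The $H_\alpha$ span the Lie algebra of $T$ because $G$ is simply connected. The root spaces have no $T(k)$-coinvariants. This proves (i).

By Convention \ref{n:main}, every root $\alpha$ pairs with some coroot to an integer prime to $p$. Hence there is $Z\in\ft$ with $d\alpha(Z)\neq0$. The span of the $\ft_\gamma$ is a submodule, so it contains
\[
\Ad(x_\alpha(b))Z-Z=-d\alpha(Z)\,bX_\alpha\qquad(b\in R).
\]
Now (ii) follows from (i).
\end{proof}

For a maximal $F$-torus $C\subset G$, let $C^0$ be the maximal $K$-torus of the commutative group $\Res_{F/K}C$. If $C$ is the centralizer of a regular element $a\in G(F)$, then $\Lie(C^0)\otimes_Kk=\ft_a$.

\begin{lemma}\label{l:powers}
Every $z\in C^0(K)$ close to $1$ is the $\ell$-th power of an element of $C(F)$ close to $1$.
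\end{lemma}

\begin{proof}
For $\ell\neq p$ this is the inverse function theorem. Let $\ell=p$. Choose a finite Galois extension $K'/K$ such that the field $F'=F\otimes_KK'$ splits $C$. Then $(F')^p=K'$. If $X_*$ is the cocharacter lattice of $C$, then
\[
C(F')=X_*\otimes F'^\times,\qquad C^0(K')=X_*\otimes K'^\times .
\]
So the $p$-th power map is a Galois equivariant homeomorphism $C(F')\ra C^0(K')$. Take invariants.
\end{proof}

\begin{lemma}\label{l:dense}
Some finitely generated subgroup of $U$ is Zariski dense in $\bG$.
\end{lemma}

\begin{proof}
Choose a finitely generated subgroup whose closure in $\bG_k$ has maximal dimension, and let $H$ be the identity component of this closure. Adjoining an element of $U$ does not change $H$. Hence $H$ is normal in $\bG_k$ and contains a positive power of every element of $U$.

Let $C$ be a maximal $F$-torus, and let $\chi$ be a character of $C^0_k$ which is trivial on $C^0_k\cap H$. Its values on $C^0(K)\cap U$ are roots of unity. In characteristic $p$, a root of unity $\zeta\neq1$ satisfies $|\zeta-1|=1$. So $\chi$ is trivial on a neighbourhood of $1$ in $C^0(K)$, and therefore $\chi=1$. Thus $H$ contains a maximal torus of $\bG_k$. Being normal, it contains $T(k)$ and all the groups $x_\alpha(R)$, which generate $G(R)$.
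\end{proof}

The next lemma is well known over local fields; compare \cite{Rie}.

\begin{lemma}\label{l:open}
The commutator subgroup of $U$ is open, and so is every subgroup of finite index.
\end{lemma}

\begin{proof}
The group $\bG$ is connected and perfect, so it suffices to show that a Zariski dense normal subgroup $N$ of $U$ is open. Choose a regular $a\in N$. For $h_1,\dots,h_m\in U$, the map
\[
U^m\ra N,\qquad (u_i)\mapsto\prod_i h_i[a,u_i]h_i^{-1}
\]
has derivative at $1$ with image $\sum_i\Ad(h_i)(\Ad(a)-1)\fg$. The space $(\Ad(a)-1)M$ is conjugate to the sum of the root spaces. By Lemma \ref{l:span}(i) and the density of $U$, the map is a submersion at $1$ for suitable $h_i$.
\end{proof}

\subsection{Lifting to central extensions}
Let $\Gamma$ be the free group on $a_1,b_1,\dots,a_g,b_g$, and put $\partial=\prod_j[a_j,b_j]$. We regard a point $y\in U^{2g}$ as a homomorphism $\Gamma\ra U$, and define
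\[
P:G^{2g}\ra G,\qquad P(y)=y(\partial).
\]
If $E$ is a central extension of $U$, lift $y$ to a homomorphism $\Gamma\ra E$, and let $P_E(y)$ be the value of the lift at $\partial$. It does not depend on the lift. We write $P_\Omega$ when $E=E_\Omega$. If $yy'$ denotes the concatenation of two tuples, then
\[
P_E(yy')=P_E(y)P_E(y').
\]

\begin{defe}
A point $x\in U^{2g}$ is \emph{admissible} if $x(a_1)=1$, if $x(b_j)=1$ for all $j$, and if $x(\Gamma)$ is Zariski dense in $\bG$.
\end{defe}

Admissible points exist by Lemma \ref{l:dense}. If $x$ is admissible, then so is $xx$, and $P_E(x)=1$ for every $E$.

Fix an admissible $x$, and let $\Gamma$ act on $\fg$ and $M$ through $x$. A tangent vector at $x$ is a cocycle $\xi:\Gamma\ra\fg$. It corresponds to the homomorphism
\[
x_\xi:\Gamma\ra G(F[\delta])=\fg\rtimes G(F),\qquad \gamma\mapsto(\xi(\gamma),x(\gamma)),
\]
where $\delta^2=0$. The derivative of $P$ is $\xi\mapsto\xi(\partial)$. We denote its kernel by $N_x$. After tensoring with $k$, its cokernel is $M_\Gamma$ (Lemma \ref{l:duality}), which vanishes by Lemma \ref{l:span}(i). Hence $P$ is a submersion at $x$.

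\subsection{The differential invariant}
Let $Y\subset G^{2g}\times G^{2g}$ be the $F$-scheme defined by $P(y)=P(y')$. Near $(x,x)$ the set $Y(F)$ is a manifold, on which we define
\[
I(y,y')=P_\Omega(y)P_\Omega(y')^{-1}\in\Omega .
\]
Note that $I(y,y'')=I(y,y')+I(y',y'')$. Put $S=R[\delta]$. We use the Steinberg groups $\St$ and the symbols $c(u,v)$ of Appendix \ref{a:steinberg}.

\begin{lemma}\label{l:invariant}
The map $I$ is analytic near $(x,x)$. For $\xi\in N_x$, let $D_x(\xi)\in\Omega$ be its derivative in the direction $(\xi,0)$. There are finitely many $u_i,v_i\in L^\times$, $\lambda_i,\mu_i\in L$ and $n_i\in\bZ$ such that the following hold.
\begin{enumerate}
\item[(i)] Every lift of $x_\xi$ to $\St(S)$ sends $\partial$ to
\[
\prod_i c\bigl(u_i(1+\delta\lambda_i),\,v_i(1+\delta\mu_i)\bigr)^{n_i}.
\]
\item[(ii)] If $\ell=p$, then $D_x(\xi)=d\tau$, where
\[
\tau=\sum_in_i(\lambda_i\dlog v_i-\mu_i\dlog u_i)\in\Omega^1_L .
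\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the local ring of $Y_L$ at $(x,x)$. Lift the two tautological homomorphisms $\Gamma\ra G(\mathcal O)$ to $\St(\mathcal O)$. The ratio of their values at $\partial$ maps to $1$ in $G(\mathcal O)$. By Theorem \ref{t:stein}, it is a product $\prod c(f_i,f_i')^{n_i}$ with $f_i,f_i'\in\mathcal O^\times$.

This identity involves finitely many elements and relations, so it holds over an affine neighbourhood of $(x,x)$. We may therefore specialize it at any point of that neighbourhood with values in a local ring. Write the values of $f_i$ and $f_i'$ at $(x_\xi,x)$ as $u_i(1+\delta\lambda_i)$ and $v_i(1+\delta\mu_i)$. This gives (i).

If $\ell\neq p$, then $I=0$. If $\ell=p$, specialization at $F$-points gives
\[
I(y,y')=\sum_in_i\dlog f_i(y,y')\wedge\dlog f_i'(y,y').
\]
The map $d:L\ra\Omega^1_L$ is a linear map of finite-dimensional $K$-vector spaces. Hence $I$ is analytic, and
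\[
D_x(\xi)=\sum_in_i(d\lambda_i\wedge\dlog v_i+\dlog u_i\wedge d\mu_i)=d\tau .\qedhere
\]
\end{proof}

\section{Extensions of the adjoint module}\label{s:adjoint}

\subsection{Statement of the result}
Consider an exact sequence
\begin{equation}\label{e:module}
0\ra k\ra\hM\ra M\ra0
\end{equation}
of $k$-linear representations of an abstract group, with trivial action on $k$. If $\gamma$ fixes $Z\in M$, put
\[
\langle\gamma,Z\rangle=\gamma\widehat Z-\widehat Z\in k,
\]
where $\widehat Z$ is any lift of $Z$. This is $k$-linear in $Z$, and it is a homomorphism in $\gamma$ on the stabilizer of $Z$.

In this section the group is $G(R)$. Then $\hG=\hM\rtimes G(R)$ is a central extension of $G(S)=M\rtimes G(R)$ by $k$.

\begin{prop}\label{p:adjoint}
Suppose that $\langle\gamma,Z\rangle=0$ for all regular $\gamma\in G(R)$ and all $Z\in\ft_\gamma$. Then there are a homomorphism $\St(S)\ra\hG$ over $G(S)$ and a $k$-linear map $\varphi:\Omega^1_{R/k}\ra k$ such that
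\begin{equation}\label{e:symbol}
c\bigl(u(1+\delta\lambda),\,v(1+\delta\mu)\bigr)\mapsto\varphi(\mu\dlog u-\lambda\dlog v)
\end{equation}
for $u,v\in R^\times$ and $\lambda,\mu\in R$. Moreover, $\varphi$ vanishes on closed forms.
\end{prop}

The proof occupies the next two subsections. The first adapts Steinberg's method of lifting relations \cite{Stb}. The second is a version of van der Kallen's computation of $K_2$ of dual numbers \cite{vdK}.

\subsection{Lifting the Steinberg relations}
The group $T(k)$ acts on $RX_\alpha$ by the nontrivial character $\alpha$. So $RX_\alpha$ has a unique $T(k)$-equivariant $k$-linear lift $\sigma$ to $\hM$. Extend $\sigma$ additively to the sum of the root spaces.

Fix any system of positive roots. For positive roots $\alpha,\beta$, for $a\in R$ and for $m\in RX_\beta$, put
\[
f(a,m)=x_\alpha(a)\sigma(m)-\sigma(x_\alpha(a)m)\in k .
\]
This is $k$-linear in $m$, and $f(\alpha(t)a,\beta(t)m)=f(a,m)$ for $t\in T(k)$. If $\alpha\neq\beta$, choose $t$ with $\alpha(t)=1$ and $\beta(t)\neq1$. It follows that $f=0$. If $\alpha=\beta$, then $f$ is additive in $a$, and $f(\lambda a,m)=\lambda^{-1}f(a,m)$ for $\lambda\in k^\times$. Since $\lambda\mapsto\lambda^{-1}$ is not additive, again $f=0$.

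Consequently the elements
\[
\hat x_\alpha(a+\delta b)=\bigl(\sigma(bX_\alpha),\,x_\alpha(a)\bigr)\in\hG,\qquad\alpha>0,
\]
generate a subgroup which maps isomorphically onto the positive unipotent subgroup of $G(S)$. Two roots which are not opposite are both positive for some system. Hence the $\hat x_\alpha$ are additive and satisfy the Chevalley commutator relations.

In rank one there is a further relation, describing conjugation by $w_\alpha(u)$. Observe that $\hat x_{-\alpha}$ is the only $T(k)$-equivariant homomorphism lifting $x_{-\alpha}$. Indeed, two such lifts differ by an additive map $S\ra k$ which is invariant under multiplication by $k^\times$, and such a map is zero. Since $w_\alpha(u)$ normalizes $T(k)$ in $G(S)$, conjugation by it transports $\hat x_\alpha$ to such a lift. This gives the remaining relation. We obtain a homomorphism $\St(S)\ra\hG$, which carries $\St(R)$ into $G(R)$.

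\subsection{Computing the symbols}
Let $s(u,v)\in k$ be the image of $c(u,v)$, for $u,v\in S^\times$.

\underline{Step 1}: Let $\alpha$ be the long root used to define $c$. Choose a root $\beta$ such that $m=\alpha(\beta^\vee)$ is prime to $p$. We can take $m=-1$, except in type $C_n$, where we take $m=2$. Every unit of $S$ is an $m$-th power. By \eqref{e:commutator}, $s(u,w^m)$ is, up to a fixed sign, the commutator of lifts of $\alpha^\vee(u)$ and $\beta^\vee(w)$. Hence $s$ is bimultiplicative. By \eqref{e:identities} it is also antisymmetric.

The function $s$ vanishes on $R^\times\times R^\times$, because $\St(R)$ maps into $G(R)$. It vanishes on $(1+\delta R)\times(1+\delta R)$, because $\hM$ is abelian. For $u\in R^\times$ and $b\in R$, put
\begin{equation}\label{e:psi}
\psi(u,b)=s(u,1+\delta b)=\pm\langle\alpha^\vee(u),\,m^{-1}bH_\beta\rangle .
\end{equation}
This is multiplicative in $u$ and $k$-linear in $b$. It vanishes for $u\in k^\times$, since $k^\times$ is $p$-divisible. We have
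\[
s\bigl(u(1+\delta\lambda),v(1+\delta\mu)\bigr)=\psi(u,\mu)-\psi(v,\lambda).
\]

\underline{Step 2}: For $u\in R^\times$, define an element $\Delta(u)$ of the $R$-module $\Hom_k(R,k)$ by $\Delta(u)(b)=\psi(u,ub)$. Then
\[
\Delta(uv)=u\Delta(v)+v\Delta(u),\qquad \Delta(k^\times)=0 .
\]
Suppose that $u$ and $1-u$ are units. Apply $s(w,1-w)=0$ to
\[
w=u\bigl(1+\delta(1-u)b\bigr),\qquad 1-w=(1-u)(1-\delta ub).
\]
We get $\Delta(u)+\Delta(1-u)=0$. Applying this to $u/(u+v)$ and using the Leibniz rule, we find that $\Delta(u+v)=\Delta(u)+\Delta(v)$ whenever $u$, $v$ and $u+v$ are units.

For arbitrary $a\in R$, set $\Delta(a)=\Delta(a+\lambda)$, where $\lambda\in k$ is any scalar making $a+\lambda$ a unit. By the above, this is well defined and is a $k$-derivation. So there is a $k$-linear map $\varphi:\Omega^1_{R/k}\ra k$ with $\varphi(b\,da)=\Delta(a)(b)$. Then $\psi(u,b)=\varphi(b\dlog u)$, which proves \eqref{e:symbol}.

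\underline{Step 3}: The regular elements of $T(R)$ generate $T(R)$. The hypothesis therefore gives $\langle t,Z\rangle=0$ for all $t\in T(R)$ and $Z\in\ft$. By \eqref{e:psi} with $b=1$, we get $\varphi(\dlog u)=0$ for all $u\in R^\times$.

If $R=k$ there is nothing more to prove. Otherwise, let $\epsilon$ be a nonconstant monomial in the $\epsilon_i$. For $\lambda\in k$ we have the finite sum
\[
\dlog(1-\lambda\epsilon)=-\sum_{j\geq1}\lambda^j\epsilon^{j-1}d\epsilon .
\]
As $k$ is infinite, $\varphi$ kills each $\epsilon^{j-1}d\epsilon$. In particular it kills all exact forms and the forms $\epsilon_i^{p-1}d\epsilon_i$. These span the closed forms, since the de Rham complex of $R$ is the tensor product of the complexes of the algebras $k[\epsilon_i]/(\epsilon_i^p)$. This proves Proposition \ref{p:adjoint}. \qed

\section{Twisting}\label{s:twist}

\subsection{Twists preserve lifted commutators}
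We keep the admissible point $x$. Let $\Aut(\Gamma,\partial)$ be the group of automorphisms of $\Gamma$ which fix $\partial$. Take $\theta\in\Aut(\Gamma,\partial)$, and put $a=\theta(a_1)$ and $b=\theta(b_1)$. Suppose that $x(a)$ is regular, with centralizer $C$.

The conjugation map $G\times C\ra G$ is smooth at $(1,x(a))$. So for $y$ near $x$ there is an analytic function $h(y)\in U$ with $h(x)=1$ and
\[
y(a)\in h(y)\,C(F)\,h(y)^{-1}.
\]
For $z\in C^0(K)$ near $1$, define the \emph{twist} $y^z\in U^{2g}$ by
\[
y^z(b)=y(b)\,h(y)zh(y)^{-1},
\]
leaving the values on the other members of the basis $\theta(a_j),\theta(b_j)$ unchanged. It is analytic in $(y,z)$, and $y^1=y$.

\begin{lemma}\label{l:invariance}
There is a neighbourhood of $(x,1)$ on which $P_E(y^z)=P_E(y)$ for every $\ell$-extension $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:powers}, $h(y)zh(y)^{-1}=w^\ell$ for some $w\in U$ commuting with $y(a)$. Lifts of $w$ and $y(a)$ to $E$ commute up to a central element killed by $\ell$. So lifts of $w^\ell$ and $y(a)$ commute. Hence the lift of the commutator $[y(a),y(b)]$ is unchanged by the twist. Finally, $\partial=\prod_j[\theta(a_j),\theta(b_j)]$.
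\end{proof}

Differentiating $z\mapsto x^z$ in a direction $Z\in\Lie(C^0)$ gives a vector $\xi_{\theta,Z}\in N_x$. We call these the \emph{twist vectors}.

An extension \eqref{e:module} of $\Gamma$-modules defines a linear form $\omega$ on $N_x\otimes_Kk$; see Lemma \ref{l:duality}. In $\hM\rtimes\Gamma$ we have $[a,b\widehat Z]=[a,b]\cdot\langle a,Z\rangle$. Therefore
\begin{equation}\label{e:pairing}
\omega(\xi_{\theta,Z})=\langle\theta(a_1),Z\rangle .
\end{equation}

\subsection{The span of the twist vectors}

\begin{prop}\label{p:span}
The twist vectors span the kernel of $D_x:N_x\ra\Omega$ over $K$.
\end{prop}

\begin{proof}
They lie in the kernel by Lemma \ref{l:invariance}, applied to $E_\Omega$. Let $\omega$ be a $k$-linear form on $N_x\otimes_Kk$ which kills them. We must show that $\omega$ kills $\ker D_x$.

By Lemma \ref{l:duality}, $\omega$ comes from an extension $\hM$ of $\Gamma$-modules. Let $\mathcal S$ be the set of conjugates of the elements $\theta(a_1)$, for $\theta\in\Aut(\Gamma,\partial)$. It is stable under $\Aut(\Gamma,\partial)$. By \eqref{e:pairing},
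\begin{equation}\label{e:simple}
\langle\gamma,Z\rangle=0\quad\text{if $\gamma\in\mathcal S$, $x(\gamma)$ is regular, and $Z\in\ft_{x(\gamma)}$.}
\end{equation}
Let $\Gamma'$ be the subgroup generated by the $a_j,b_j$ with $j\geq2$. Its image $x(\Gamma')$ is Zariski dense.

\underline{Step 1}: We show that $a_1$ and $b_1$ act trivially on $\hM$. The substitutions $a_1\mapsto a_1b_1$ and $b_1\mapsto b_1a_1^{-1}$ fix $\partial$. Their composite $\eta$ sends $a_1$ to $a_1b_1a_1^{-1}$. In particular $b_1$ and $b_1a_1$ belong to $\mathcal S$.

Let $w\in\Gamma'$ have regular image, and let $\theta_w$ be as in Lemma \ref{l:slide}. Put $\gamma_w=\theta_w(b_1)$. Both $\gamma_w$ and $\gamma_wa_1=\theta_w(b_1a_1)$ lie in $\mathcal S$, and both have image $x(w)$. Subtracting the two instances of \eqref{e:simple} gives
\[
\langle a_1,Z\rangle=0\qquad(Z\in\ft_{x(w)}).
\]
Since $a_1$ acts trivially on $M$, the expression $\langle a_1,-\rangle$ is a linear form on all of $M$. By density it vanishes on every $\ft_\gamma$. By Lemma \ref{l:span}(ii) it is zero, so $a_1$ acts trivially on $\hM$. Now $x\circ\eta=x$. The same argument with $\eta\theta_w$ in place of $\theta_w$ shows that $\eta(a_1)$, and hence $b_1$, acts trivially.

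It follows that $\gamma_w$ and $w$ act in the same way on $\hM$. So the conclusion of \eqref{e:simple} holds for every $\gamma\in\Gamma'$ with regular image.

\underline{Step 2}: We extend the action to $G(R)$. Let $Q$ be the algebraic $k$-group of pairs $(\gamma,B)$, where $\gamma\in\bG_k$ and $B$ is an automorphism of $\hM$ which fixes $k$ pointwise and induces $\Ad(\gamma)$ on $M$. It is an extension of $\bG_k$ by $\Hom_k(M,k)$. Let $H\subset Q(k)$ be the Zariski closure of the image of $\Gamma'$. The image of $H$ in $G(R)$ is closed and dense, so it is all of $G(R)$.

On the open set where $\gamma$ is regular, the condition that $B$ fix the preimage of $\ft_\gamma$ pointwise is closed. By Step 1, it holds at every point of $H$ in this open set. Comparing two points of $H$ over the same $\gamma$, we see that $H\cap\Hom_k(M,k)$ kills every $\ft_\gamma$. By Lemma \ref{l:span}(ii), this intersection is zero.

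Thus $H\ra G(R)$ is an isomorphism of abstract groups. It makes $\hM$ a $G(R)$-module which satisfies the hypothesis of Proposition \ref{p:adjoint}. By Step 1, the given action of $\Gamma$ is the action through $x$.

\underline{Step 3}: Let $\xi\in\ker D_x$. By definition, $\omega(\xi)$ is the value at $\partial$ of any lift of $x_\xi$ to $\hG$. We may choose a lift which factors through $\St(S)$. Lemma \ref{l:invariant}(i) and \eqref{e:symbol} give
\[
\omega(\xi)=-\varphi(\bar\tau),\qquad \bar\tau=\sum_in_i(\lambda_i\dlog v_i-\mu_i\dlog u_i)\in\Omega^1_{R/k}.
\]
If $\ell\neq p$, then $\Omega^1_{R/k}=0$. If $\ell=p$, then $\bar\tau$ is the image of $\tau$, and $d\tau=D_x(\xi)=0$. In both cases $\bar\tau$ is closed, so $\omega(\xi)=0$.
\end{proof}

\subsection{Local constancy}
Let $V_x\subset\Omega$ be the image of $D_x$, and let $\pi:\Omega\ra V_x$ be any $K$-linear projection.

\begin{prop}\label{p:constant}
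There is a neighbourhood of $x$ with the following property. If $y$ and $y'$ lie in it, $P(y)=P(y')$ and $\pi I(y,y')=0$, then $P_E(y)=P_E(y')$ for every $\ell$-extension $E$.
\end{prop}

\begin{proof}
The map $\pi I:Y(F)\ra V_x$ is a submersion at $(x,x)$. So its zero set $Y_0$ is a manifold near this point. As $I$ vanishes on the diagonal, the tangent space of $Y_0$ is the sum of the diagonal and $\ker D_x\times\{0\}$.

By Proposition \ref{p:span}, we can choose finitely many twists whose twist vectors span $\ker D_x$. Applying them in succession gives an analytic map
\[
(y,z_1,\dots,z_m)\mapsto\bigl((\cdots(y^{z_1})\cdots)^{z_m},\ y\bigr),
\]
defined near $(x,1,\dots,1)$. By Lemma \ref{l:invariance}, its two components have the same image under every $P_E$. In particular, it takes values in $Y_0$. Its derivative at $(x,1,\dots,1)$ maps onto the tangent space of $Y_0$. Hence its image contains a neighbourhood of $(x,x)$ in $Y_0$.
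\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Universal property of the differential extension}\label{ss:universal}

\begin{proof}[Proof of Theorem \ref{t:universal}]
Among admissible points of all lengths, choose $x$ with $\dim_KV_x$ maximal. Since $I(yx,y'x)=I(y,y')$, we have $V_x\subset V_{xx}$. Hence $V_x=V_{xx}$. Call this space $V$, and use the same projection $\pi$ at $x$ and at $xx$. All neighbourhoods below are independent of the $\ell$-extension $E$.

\underline{Step 1}: Let $\rho$ be an analytic local section of $P$ with $\rho(1)=x$. For $y$ near $x$, put
\[
\Psi(y)=\bigl(P(y),\ \pi I(y,\rho(P(y)))\bigr)\in U\times V .
\]
This map is a submersion at $x$, and sends $x$ to $o=(1,0)$. Let $\nu$ be an analytic local section of $\Psi$ with $\nu(o)=x$, and put $s_E=P_E\circ\nu$. We write $s_\Omega$ when $E=E_\Omega$. The element $P_\Omega(y)$ determines $\Psi(y)$, so $s_\Omega$ is injective.

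\underline{Step 2}: For $y$ near $xx$, define $\Psi_2(y)$ by the same formula, using the section $u\mapsto\rho(u)x$. For $y$ near $x$ we then have $\Psi_2(yx)=\Psi(y)$. For $w,w'$ near $o$, put
\[
w*w'=\Psi_2\bigl(\nu(w)\nu(w')\bigr).
\]
The tuples $\nu(w)\nu(w')$ and $\nu(w*w')x$ are close to $xx$ and have the same image under $\Psi_2$. Proposition \ref{p:constant}, applied at $xx$, gives
\begin{equation}\label{e:hom}
s_E(w)s_E(w')=s_E(w*w').
\end{equation}
Since $s_\Omega$ is injective and $s_\Omega(o)=1$, the analytic law $*$ is associative near $o$ and has $o$ as its identity. Inverses exist by the implicit function theorem. An analytic group chunk over a complete ultrametric field contains an open subgroup \cite[Part II, Ch.~IV, \S8]{Ser}. Let $W$ be such a subgroup.

\underline{Step 3}: The first projection $W\ra U$ is a homomorphism with open image $U_0$. Let $W_1$ be its kernel. By \eqref{e:hom}, the maps $s_\Omega:W\ra E_\Omega$ and $s_E:W\ra E$ are homomorphisms over $U$. The first embeds $W_1$ in $\Omega$, so $W_1$ is central in $W$. The second maps $W_1$ to $A$. Over $U_0$, the extensions $E_\Omega$ and $E$ are the pushouts of
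\[
1\ra W_1\ra W\ra U_0\ra1
\]
along these two maps. If $\ell\neq p$, then $W_1=1$, which proves (i). If $\ell=p$, then $\Omega$ and $A$ are $\Fp$-vector spaces. So $W_1\ra A$ extends to $\Omega$, which proves (ii).
\end{proof}

\subsection{Finite extensions are topological}
We need an elementary criterion. Let $\Lambda$ be a topological group with a basis of open subgroups at $1$. Assume that every subgroup of finite index in an open subgroup of $\Lambda$ is open.

\begin{lemma}\label{l:criterion}
An extension $E$ of $\Lambda$ by a finite group $A$ is topological if and only if it splits over an open subgroup. In that case the topology is unique, and every splitting over an open subgroup is continuous.
\end{lemma}

\begin{proof}
If $E$ is topological, the local inverse of $E\ra\Lambda$ at $1$ is a homomorphism on a small open subgroup.

Two splittings over the same open subgroup agree on a subgroup of index at most $|A|$, which is open. Apply this to a given splitting $s$ and to its conjugates under $E$. We see that the images under $s$ of small open subgroups form a basis at $1$ for a group topology on $E$, and that this topology does not depend on $s$.
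\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Write $G(F)=\prod_iG_i(F_i)$, where $F_i/F$ is finite separable and $G_i$ is absolutely almost simple. By Lemma \ref{l:open}, the criterion applies to $U$. We must split the given extension $E$ over an open subgroup.

Suppose first that $A$ is central of prime order. Since $r\leq1$, we have $\Omega^2_L=0$ for every finite separable $L/F$. By Theorem \ref{t:universal}, $E$ splits over an open subgroup $U_i$ of each $G_i(F_i)$. For $i\neq j$, the commutator map $U_i\times U_j\ra A$ is bimultiplicative. So the splittings commute on the open subgroups $[U_i,U_i]$, and combine to a splitting over their product.

In general, the centralizer of $A$ has finite index in $E$, so its image in $U$ is open. We may therefore assume that $A$ is central. If $A\neq1$, choose $A'\subset A$ of prime order. By induction on $|A|$, the extension $E/A'$ splits over an open subgroup. The preimage of the splitting is a central extension by $A'$, to which the first case applies.

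For compact $U$, the group $H^2_{\mathrm{cont}}(U,A)$ classifies profinite extensions. We have shown that the comparison map is surjective. It is injective because splittings are continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:local}]
In case (i), $G(F)$ is perfect and has a universal topological central extension with kernel $\mu(F)$ \cite{PR}, \cite{Pra}. The order of $\mu(F)$ is prime to $p$. Now apply Theorem \ref{t:local}.

For (ii) we use Pink's theorem \cite[Theorem 0.2]{Pin}. It identifies $\Lambda$ with a compact subgroup of $H'(F')$, for some local subfield $F'\subset F$ and some absolutely simple adjoint $F'$-group $H'$. Moreover, the closure $\Lambda'$ of $[\Lambda,\Lambda]$ is the image of an open subgroup of $G'(F')$, where $G'$ is the simply connected cover of $H'$.

The image $J$ of $G'(F')$ is closed in $H'(F')$, and the quotient has finite exponent. The group $\Lambda'$ is open in the compact group $\Lambda\cap J$. So $\Lambda/\Lambda'$ is a finitely generated abelian profinite group of finite exponent, and hence is finite. Thus $\Lambda$ and $G'(F')$ have isomorphic open subgroups. The result follows from Theorem \ref{t:local} and Lemma \ref{l:criterion}.
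\end{proof}

\subsection{Fields of higher imperfection}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
In view of Theorem \ref{t:local}, we may assume that $r\geq2$. We use the notation of \S\ref{s:products} with $\ell=p$. Choose a maximal $F$-torus $C$, and choose $L$ and the splitting of $G_L$ so that $C_L=T$. Taking commutators of lifts to the differential extension of $G(F)$ gives a pairing
\[
\kappa:C(F)\times C(F)\ra\Omega^2_L .
\]
By Appendix \ref{a:steinberg}, in terms of a basis $\chi_i$ of characters of $T$ it has the form
\[
\kappa(t,t')=\sum_{i,j}B_{ij}\dlog\chi_i(t)\wedge\dlog\chi_j(t'),\qquad B_{ij}\in\bZ .
\]
Since $d$ is $K$-linear, $\kappa$ is given by a morphism of $K$-varieties on $\Res_{F/K}(C\times C)$. Extend scalars to $k$ and project to $\Omega^2_{R/k}$. For $\alpha,\beta,m$ as in \S\ref{s:adjoint}, the value at $(\alpha^\vee(1+\epsilon_1),\beta^\vee(1+\epsilon_2))$ is
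\[
\pm m\dlog(1+\epsilon_1)\wedge\dlog(1+\epsilon_2)\neq0 .
\]
So the morphism is nonzero. By density, there are $t_n,t_n'\in C(F)$ tending to $1$ with $\kappa(t_n,t'_n)\neq0$.

Either one of these values occurs infinitely often, or infinitely many of them are linearly independent over $\Fp$. In both cases some additive map $\Omega^2_L\ra\Fp$ is nonzero on infinitely many terms of the sequence. The corresponding pushout of $E_\Omega$ splits over no open subgroup. By Lemma \ref{l:criterion}, it is not topological.
\end{proof}

\appendix

\section{Steinberg groups}\label{a:steinberg}

For a commutative ring $B$, let $\St(B)$ be the Steinberg group of type $\Phi$, and let $G(B)$ be the group of points of the simply connected Chevalley group. The group $\St(B)$ has generators $x_\alpha(b)$, which are additive in $b$ and satisfy the Chevalley commutator relations. For $u\in B^\times$, put
\[
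w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u),\qquad h_\alpha(u)=w_\alpha(u)w_\alpha(-1).
\]
In rank one, the commutator relations are replaced by
\[
w_\alpha(u)x_\alpha(b)w_\alpha(u)^{-1}=x_{-\alpha}(-u^{-2}b).
\]
Fix a long root $\alpha$, and put $c(u,v)=h_\alpha(u)h_\alpha(v)h_\alpha(uv)^{-1}$.

\begin{thm}[Steinberg, Stein]\label{t:stein}
Let $B$ be a local ring with infinite residue field. Then $\St(B)\ra G(B)$ is surjective. Its kernel is central and is generated by the symbols $c(u,v)$. They satisfy
\begin{equation}\label{e:identities}
c(u,v)=c(v^{-1},u),\qquad c(u,1-u)=1\ \text{ if } 1-u\in B^\times .
\end{equation}
For every root $\beta$ we have, with a sign independent of $u$ and $v$,
\begin{equation}\label{e:commutator}
[h_\alpha(u),h_\beta(v)]=c\bigl(u,v^{\alpha(\beta^\vee)}\bigr)^{\pm1}.
\end{equation}
\end{thm}

See \cite{Stb} for fields and \cite{Ste} for local rings. If $B$ is an infinite field, Matsumoto's theorem \cite{Mat} gives a homomorphism from the kernel to the Milnor group $K_2(B)$ with $c(u,v)\mapsto\{u,v\}$. For any two roots $\beta,\beta'$, it sends $[h_\beta(u),h_{\beta'}(v)]$ to an integer multiple of $\{u,v\}$, where the integer depends only on the roots.

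\section{Surfaces with one boundary component}\label{a:surface}

\subsection{Duality}
The group $\Gamma$ is the fundamental group of a compact oriented surface $\Sigma$ of genus $g$ with boundary loop $\partial$. Let $M$ be a finite-dimensional $k[\Gamma]$-module, and let $N$ be the space of cocycles $\xi:\Gamma\ra M$ with $\xi(\partial)=0$. Given an extension \eqref{e:module} and $\xi\in N$, lift $\xi$ to a cocycle $\hat\xi:\Gamma\ra\hM$, and put
\[
\omega(\xi)=\hat\xi(\partial)\in k .
\]
This does not depend on the lift, because $\partial\in[\Gamma,\Gamma]$.

\begin{lemma}\label{l:duality}
The map $\xi\mapsto\xi(\partial)$, from all cocycles to $M$, has cokernel $M_\Gamma$. Every linear form on $N$ equals $\omega$ for some extension $\hM$.
\end{lemma}

\begin{proof}
Give $\Sigma$ the usual cell structure with a single vertex, placed on the boundary. The map $\xi\mapsto\xi(\partial)$ is then the only differential of the relative cochain complex. So its kernel is $N=H^1(\Sigma,\partial\Sigma;M)$. Its cokernel is $H^2(\Sigma,\partial\Sigma;M)$, which is $M_\Gamma$ by Lefschetz duality.

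The form $\omega$ is the connecting map to $H^2(\Sigma,\partial\Sigma;k)=k$. Up to sign, it is the cup product with the class of the extension in $H^1(\Sigma;\Hom_k(M,k))$. This pairing is perfect, again by Lefschetz duality.
\end{proof}

\subsection{Sliding a handle}
Recall that $\Gamma'$ is generated by the $a_j,b_j$ with $j\geq2$. The next lemma expresses the fact that one foot of the first handle can be pushed along any loop. We give an algebraic proof.

\begin{lemma}\label{l:slide}
For every $w\in\Gamma'$ there is $\theta_w\in\Aut(\Gamma,\partial)$ such that $\theta_w(a_1)=a_1$, and $\theta_w(b_1)\equiv wb_1$ modulo the normal closure of $a_1$.
\end{lemma}

\begin{proof}
We ask in addition that $\theta_w$ fix $\Gamma'$ pointwise modulo the normal closure of $a_1$. The elements $w$ for which such an automorphism exists then form a subgroup $\Gamma''\subset\Gamma'$.

Fix $j\geq2$, and put
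\[
q=\prod_{1<i<j}[a_i,b_i],\quad u=qa_jq^{-1},\quad v=qb_jq^{-1},\quad e=b_1a_1^{-1}b_1^{-1}u .
\]
Replacing $a_j,b_j$ by $u,v$ gives a new basis of $\Gamma$, and
\[
\partial=a_1\cdot e\cdot vu^{-1}v^{-1}\cdot q\cdot\prod_{i>j}[a_i,b_i].
\]
Consider the substitution
\[
b_1\mapsto eb_1,\qquad u\mapsto eue^{-1},\qquad v\mapsto ve^{-1},
\]
which fixes the other members of this basis. It fixes $e$, so it is invertible. It fixes $vu^{-1}v^{-1}$, so it fixes $\partial$. Modulo $a_1$ we have $e\equiv u$, and the substitution becomes $b_1\mapsto ub_1$, $u\mapsto u$, $v\mapsto vu^{-1}$. Composing with the substitution $v\mapsto vu$, which also fixes $\partial$, shows that $u\in\Gamma''$.

The pair $(uv,v)$ has the same commutator as $(u,v)$ and generates the same subgroup. The same construction therefore gives $uv\in\Gamma''$. By induction on $j$ we have $q\in\Gamma''$, and hence $a_j,b_j\in\Gamma''$.
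\end{proof}

\end{document}
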